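\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\newcommand\M{\mathcal{M}}
\newcommand\moduli{\mathcal{H}(\kappa)}
\newcommand\GL{GL_2^{+}(\mathbb{R})}
\newcommand\SL{SL_2(\mathbb{R})}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cl{\mathfrak{C}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Nonarithmetic affine invariant orbifolds with rational rel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
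We prove that, in every stratum of translation surfaces, a nonarithmetic rel-invariant affine invariant orbifold has closed isoperiodic leaves unless it has rank one and is defined over a quadratic field. A Hodge-theoretic form of this alternative holds as soon as the orbifold is tangent to one nonzero rational rel vector.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and results}

Let $g\geq 2$ and let $\kappa=(k_1,\dots,k_n)$ be a partition of $2g-2$ into positive integers. The stratum $\moduli$ parametrizes the translation surfaces $q=(X,\omega)$ with $n$ labeled zeroes of orders $k_1,\dots,k_n$. By the work of Eskin, Mirzakhani and Mohammadi \cite{EM,EMM}, the closure of a $\GL$-orbit is an \emph{affine invariant orbifold} $\M$: it is locally given by real linear equations on the periods of $\omega$. Three invariants organize the classification of these orbifolds.

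The first is the \emph{field of definition} $k(\M)$, the smallest field over which the equations can be written. It is a number field \cite{Wfield}, whose degree we denote by $d(\M)$, and $\M$ is \emph{nonarithmetic} if $d(\M)\geq2$. The second is the \emph{rank} $\rk(\M)$, which is half the number of independent absolute periods. One has $d(\M)\rk(\M)\leq g$, and $\M$ is \emph{algebraically primitive} in case of equality. The third is the \emph{rel space} $R(\M)\subset\R^n/\R$, made of the real tangent vectors that move the zeroes with respect to one another and fix the absolute periods. Its complexification is tangent to the \emph{isoperiodic leaves} of $\M$. The orbifold is \emph{rel-invariant} if $R(\M)=\R^n/\R$.

There are two classical sources of nonarithmetic orbifolds with a nonzero rel space. One can take covers of the surfaces in a given nonarithmetic orbifold, branched over a point that is free to move. Starting from Veech's regular polygons \cite{Veech} this gives fields of arbitrarily large degree, and starting from the examples of Eskin, McMullen, Mukamel and Wright \cite{EMMW} it gives rank two. In both cases the isoperiodic leaves are closed. The other source is the eigenform loci of Calta and McMullen \cite{Calta,McM,McMPrym}, which have rank one and a quadratic field of definition. Those in $\mathcal H(1,1)$ and $\mathcal H^{odd}(2,2)$ are rel-invariant, and their leaves are dense among the surfaces of a given area \cite{CDF,Ycrit}.

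Nonarithmetic rel-invariant orbifolds have so far been studied in particular strata. They were classified in genus two by McMullen \cite{McM}, in $\mathcal H^{hyp}(g-1,g-1)$ by Apisa \cite{Apisa}, and in $\mathcal H^{odd}(2,2)$ and $\mathcal H(3,1)$ by Ygouf \cite{Y}. There are none in the principal strata of genus at least three, by Calsamiglia, Deroin and Francaviglia \cite{CDF}; see \cite{Win1,Yang} for other proofs. Less is known in general. Winsor \cite{Win2} describes the closures of leaves in connected strata outside a proper subvariety. Yang \cite{Yang} shows that a rel-invariant orbifold of rank less than $g$ has rank at most $g-\lceil n/2\rceil$. Ygouf \cite{Ydyn} shows that in rank one the leaves are all closed or all dense. Finally, Eskin, Filip and Wright \cite{EFW} prove that each stratum contains only finitely many orbifolds of rank at least two or of degree at least three. These results leave open whether a rel-invariant orbifold with non-closed leaves can have a cubic field of definition, or be nonarithmetic of rank two. We show that neither happens, in any genus.

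\begin{theorem}\label{TA}
Let $\M$ be a nonarithmetic affine invariant orbifold in any stratum. Suppose that $\M$ is rel-invariant or, more generally, that $R(\M)$ is defined over $\Q$. Then at least one of the following holds:
\begin{enumerate}
\item $\M$ has rank one and $k(\M)$ is a quadratic field;
\item every isoperiodic leaf of $\M$ is a closed algebraic subvariety of finite volume.
\end{enumerate}
\end{theorem}

The examples above show that both cases are needed. We deduce Theorem \ref{TA} from a statement about a single rel vector. By Filip \cite{F1}, the Jacobian of a surface $q\in\M$ has a distinguished factor $A_q$, of dimension $d(\M)\rk(\M)$, with real multiplication by $k(\M)$ and with $\omega$ as an eigenform.

\begin{theorem}\label{TB}
Let $\M$ be a nonarithmetic affine invariant orbifold with $\rk(\M)\geq2$ or $d(\M)\geq3$. For every rational vector $v\in R(\M)$, the abelian variety $A_q$ is constant along the deformations $q+zv$, $z\in\C$.
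\end{theorem}

A nonzero rational vector exists in $R(\M)$ when $n=2$ and $R(\M)\neq0$, and when one of the zeroes can be moved alone. It also exists when $\dim R(\M)>(n-1)(1-1/d(\M))$, since the Galois conjugates of $R(\M)$ then have a nonzero intersection. In the algebraically primitive case we obtain a complete classification. For quadratic fields it is contained in the work of Apisa and Aulicino \cite{AA}.

\begin{theorem}\label{TC}
Let $\M$ be a nonarithmetic and algebraically primitive affine invariant orbifold. If $R(\M)$ contains a nonzero rational vector, then $g=2$ and $\M$ is an eigenform locus in $\mathcal H(1,1)$.
\end{theorem}

We do not treat rel spaces that contain no nonzero rational vector. Nor do we prove that the orbifolds in the two cases of Theorem \ref{TA} all come from the two constructions recalled above.

\subsection{Outline of the proof}

We distinguish two cases, according to whether some surface of $\M$ carries an \emph{active} class of cylinders (Definition \ref{active}). This is a class that supports a rational rel vector whose flow accumulates on twists that change the absolute periods. The use of such twists comes from \cite{HW,Apisa,Y,Ycrit}, and rests on Wright's cylinder deformation theorem \cite{Wcyl}. If no class is active, we follow a class of cylinders along an entire leaf. This bounds the Hodge norm of some cohomology classes and forces $A_q$ to be constant.

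If there is an active class, we differentiate the period matrix in the directions of a \emph{Galois conjugate} of the tangent space. These directions are not tangent to $\M$, and one expects the derivative to blow up when zeroes collide. The main observation is that its off-diagonal blocks essentially do not. Indeed, the singular part is a multiple of the derivative along a rational rel vector, and that derivative is block diagonal. A Liouville theorem on the leaves then shows that certain endomorphisms built from these blocks are nilpotent. On the other hand, stretching the active class gives them an approximate eigenvalue that is too large. Hence there is no off-diagonal block at all, which means that the rank is one and the degree is two.

The idea of playing the curvature of Hodge bundles against a finite invariant measure is taken from Filip \cite{F1,F2}, who uses it along $\SL$-orbits. We use it along isoperiodic leaves. These are incomplete, and we control the collisions of zeroes with a measure estimate of Dozier \cite{Doz}.

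\subsection{Organisation of the paper}

Section \ref{framework} fixes the notation and states the results we quote. Section \ref{toolkit} contains our tools on cylinders and on subharmonic functions along leaves. The two cases are treated in Sections \ref{inactivecase} and \ref{activecase}. In Section \ref{conclusion} we prove the three theorems and give an application to the isoperiodic leaves of Veech surfaces.

\section{Framework}\label{framework}

We replace $\moduli$ by a finite cover that is a manifold, and $\M$ by a connected component of the normalization of its preimage. Thus $\M$ is a connected complex manifold, properly immersed in the stratum. Let $\Sigma$ be the set of zeroes of $\omega$ and let $p:H^1(X,\Sigma;\R)\to H^1(X;\R)$ be the natural map. Over $\M$ there is a flat bundle $T\subset H^1(X,\Sigma;\R)$ such that the periods identify $\M$ locally with an open subset of $T\otimes\C$. We write $q+\xi$ for the endpoint of the path with periods $\omega+t\xi$, $0\leq t\leq1$, when this path exists. We put
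$$V=p(T),\qquad R=R(\M)=T\cap\ker p,\qquad k=k(\M),\qquad d=d(\M).$$
Then $\dim V=2\rk(\M)$. For each embedding $\sigma$ of $k$ we denote by $T_\sigma,V_\sigma,R_\sigma$ the Galois conjugates of $T,V,R$. The inclusion $k\subset\R$ is written $\sigma=1$. The cup product is $\langle\alpha,\beta\rangle=\int_X\alpha\wedge\beta$.

\begin{prop}[Wright \cite{Wfield}, Filip \cite{F1,F2}]\label{filip}
The manifold $\M$ is quasi-projective and the field $k$ is totally real. The $V_\sigma$ are symplectic, pairwise orthogonal, and compatible with the Hodge decomposition. If a holomorphic form has its absolute class in $V_\sigma\otimes\C$, then its relative class is in $T_\sigma\otimes\C$.
\end{prop}

The last assertion is the splitting theorem \cite[Theorem 4.2]{F2}. The sum $\bigoplus_\sigma V_\sigma$ is defined over $\Q$, and $A_q$ is the corresponding quotient of the Jacobian.

The Hodge norm $\|\eta\|$ of an absolute class is the least $L^2$ norm of a closed form representing it. A $K$-quasiconformal map changes it by a factor at most $\sqrt K$. Let $P_q\subset V$ be the plane spanned by $\re\omega$ and $\im\omega$. We set
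$$U_1=V\cap P_q^{\perp},\qquad U_\sigma=V_\sigma\quad(\sigma\neq1),$$
and we let $F_\sigma$ be the space of holomorphic forms with class in $U_\sigma\otimes\C$. Note that $U_1=0$ exactly when the rank is one. The projection $V\to U_1$ along $P_q$ is orthogonal for the Hodge norm and commutes with $\GL$. We call $q$ \emph{generic} if $\rk(\M)=1$, or if $P_q$ contains no nonzero vector defined over $k$. This condition is $\GL$-invariant and holds almost everywhere.

The locus $\M_1$ of surfaces of area one carries an ergodic $\SL$-invariant probability measure $\nu$ of full support, obtained from Lebesgue measure in period coordinates. The geodesic flow $g_t=\mathrm{diag}(e^t,e^{-t})$ and the horocycle flow are ergodic for $\nu$.

\begin{prop}[Eskin--Filip--Wright {\cite[Theorem 1.2]{EFW}}]\label{hull}
The algebraic hull of the Kontsevich--Zorich cocycle on $U_\sigma$ is $Sp(U_\sigma)$. In particular, a measurable $\SL$-invariant subbundle of $U_\sigma$ is almost everywhere $0$ or almost everywhere $U_\sigma$.
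\end{prop}

\begin{prop}[Forni \cite{Forni}, see also \cite{FM}]\label{forni}
If $\eta\in P_q^\perp$ is nonzero, then $|\frac{d}{dt}\log\|\eta\|_{g_tq}|<1$. The Lyapunov exponents of $g_t$ on $p^{-1}(P_q^\perp)$, with respect to $\nu$, are smaller than $1$.
\end{prop}

A saddle connection defines a nonzero linear form on $T$. We say that two saddle connections are \emph{proportional} if these forms are. Proportional saddle connections are parallel.

\begin{prop}[Dozier {\cite[Theorem 1.3]{Doz}}]\label{dozier}
The set of surfaces in $\M_1$ with a saddle connection of length at most $\varepsilon_1$ has measure $O(\varepsilon_1^2)$. The set of those with two non-proportional saddle connections of lengths at most $\varepsilon_1$ and $\varepsilon_2$ has measure $O(\varepsilon_1^2\varepsilon_2^2)$.
\end{prop}

Let $v\in R$ be nonzero. The local translations $q\mapsto q+zv$, $z\in\C$, define a foliation of $\M$ by Riemann surfaces with flat coordinate $z$. We call its leaves the \emph{$v$-leaves}. These translations preserve the area and the measure $\nu$. Since $v$ is real, $\GL$ permutes the $v$-leaves. The absolute class of $\omega$ is flat along a $v$-leaf, so each $U_\sigma$, including $U_1$, is a variation of Hodge structure on it.

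\begin{dfn}
We say that $U_\sigma$ is constant along $v$ if $F_\sigma$ is a flat subbundle of $U_\sigma\otimes\C$ on every $v$-leaf.
\end{dfn}

\textbf{Until the end of Section \ref{activecase}, $\M$ is nonarithmetic.} The letters $C$ and $c$ denote positive constants that may change from line to line.

\section{Preparation of a toolkit}\label{toolkit}

\subsection{Twisting a class of cylinders}

A \emph{class} on $q\in\M$ is a maximal collection $\cl=\{\mathcal C_1,\dots,\mathcal C_N\}$ of cylinders whose core curves $\gamma_i$ define proportional linear forms on $V$. We orient the $\gamma_i$ coherently. We denote the circumferences by $c_i$, the heights by $h_i$ and the moduli by $\mu_i=h_i/c_i$. The ratios $r_i=c_i/c_1$ belong to $k$, because $\gamma_i=r_i\gamma_1$ on $V$. Consequently $\gamma_i=\sigma(r_i)\gamma_1$ on $V_\sigma$.

Rotate $q$ so that the $\gamma_i$ have positive real periods. Let $\gamma_i^*\in H^1(X,\Sigma;\Z)$ be the class of the form equal to $dy/h_i$ on $\mathcal C_i$ and to $0$ elsewhere. These classes are linearly independent, and $\langle\eta,p\gamma_i^*\rangle=\eta(\gamma_i)$. For $m\in\R^N$ we put
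$$\xi_\sigma(m)=\sum_i m_i\,\sigma(r_i)\,\gamma_i^*,\qquad Q_\sigma(m)=\sum_i m_i\,\sigma(r_i)^2,\qquad \Tw(\cl)=\{m:\xi_1(m)\in T\}.$$
A direct computation with these forms gives
\begin{equation}\label{twistformulas}
\langle\eta,p\,\xi_\sigma(m)\rangle=Q_\sigma(m)\,\eta(\gamma_1)\quad(\eta\in V_\sigma),\qquad
\|p\,\xi_\sigma(m)\|^2\leq\sum_i\frac{m_i^2\,\sigma(r_i)^2}{\mu_i}.
\end{equation}
The next proposition is due to Wright \cite{Wcyl}.

\begin{prop}\label{twist}
The space $\Tw(\cl)$ contains $\mu=(\mu_i)$ and is defined over $\Q$. If $m\in\Tw(\cl)$, then $\xi_\sigma(m)\in T_\sigma$ for every $\sigma$. Moreover, the closure of $\{q+t\xi_1(m):t\in\R\}$ contains $q+\xi_1(m')$ for every $m'$ in the smallest rational subspace containing $m$.
\end{prop}

\begin{proof}
That $\mu\in\Tw(\cl)$ is the cylinder deformation theorem \cite[Theorem 5.1]{Wcyl}. Shearing $\mathcal C_i$ by $t_ic_i$ defines a map from a torus $\R^N/\Lambda$ to the stratum, where $\Lambda$ has finite index in $\Z^N$. This map is affine in period coordinates. Its fiber product with $\M$ is compact, and the component through $q$ covers the image of $\Tw(\cl)$ in the torus. So $\Tw(\cl)$ is rational, and this component is its quotient by a lattice of integer vectors. The last assertion is then Kronecker's theorem. The inclusion $\xi_\sigma(m)\in T_\sigma$ follows by conjugation when $m$ is rational, and by linearity in general.
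\end{proof}

We write $\eta_\sigma(\cl)=p\,\xi_\sigma(\mu)\in V_\sigma$. By \eqref{twistformulas} this vector is dual to $Q_\sigma(\mu)\gamma_1$. It is nonzero, since $Q_\sigma(\mu)>0$ and $\gamma_1$ does not vanish on $V$, hence not on $V_\sigma$. Also, $\eta_1(\cl)$ is a real multiple of a vector defined over $k$. Therefore:
\begin{equation}\label{nonzero}
\text{if $q$ is generic and $U_\sigma\neq0$, the projection of $\eta_\sigma(\cl)$ to $U_\sigma$ is nonzero.}
\end{equation}

\begin{dfn}\label{active}
The class $\cl$ is active if there are $u\in\Q^N$ and an embedding $\sigma$ such that
$$w=\sum_iu_i\gamma_i^*\in T\qquad\text{and}\qquad\sum_iu_i\frac{\sigma(r_i)^2}{r_i}\neq0 .$$
\end{dfn}

In this situation $p(w)$ is a rational vector of $V$, so it lies in every conjugate of $V$. Since $d\geq2$, it vanishes. Thus $w$ is a nonzero rational vector of $R$. In particular $\sum u_ir_i=0$, so $\sigma\neq1$. Being active is preserved by $\GL$. It is also preserved by small deformations in $\M$, with the same $w$ and $\sigma$: if the class acquires new cylinders, we extend $u$ by zero.

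\subsection{A finiteness property}

Let $\ell$ be a nonzero linear form on $V$ defined over $k$, and set
$$\mathfrak a(\ell)=\{a\in k: a\ell\text{ is the restriction to $V$ of an element of }H_1(X;\Z)\}.$$
A rational cycle vanishes on $V$ if and only if it vanishes on $\bigoplus V_\sigma$. Counting dimensions, we see that $H_1(X;\Z)$ maps onto a lattice of full rank in the $\Q$-vector space of linear forms on $V$ defined over $k$. Hence $\mathfrak a(\ell)$ is a lattice of rank $d$ in $k$. The following is a variant of the cylinder finiteness theorem of Mirzakhani and Wright \cite{MWb}.

\begin{prop}\label{finite}
As $\cl$ runs over all classes on all surfaces of $\M$, the tuple $(r_1,\dots,r_N)$ and the lattice $\mathfrak a(\gamma_1)$ take finitely many values.
\end{prop}

\begin{proof}
These data depend only on the homology classes $\gamma_i$ and on $V$, so they are invariant under parallel transport in $\M$. Suppose that they are pairwise distinct along a sequence $(q_j,\cl_j)$. By Proposition \ref{twist} we may stretch $\cl_j$ until all its moduli exceed $j$.

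Choose a smooth compactification of $\M$, with normal crossing boundary, to which the map to the Deligne--Mumford space extends. We may assume that $q_j$ converges to a point $b$. Take a small neighborhood $\mathcal U$ of $b$ with $\mathcal U\cap\M$ connected. The surfaces in $\mathcal U\cap\M$ carry a locally constant multicurve, the one that is pinched at $b$. For large $j$, each core curve of $\cl_j$ is homotopic to a component of this multicurve, because it is essential and its extremal length tends to $0$. Transport these core curves inside $\mathcal U\cap\M$ to a fixed base point. As $N$ is bounded, only finitely many tuples of homology classes arise. This is a contradiction.
\end{proof}

\subsection{A Liouville theorem along the leaves}\label{liouvillesection}

Fix a nonzero rational vector $v\in R$. It takes finitely many values on saddle connections. For $q\in\M_1$, let $s(q)$ be the minimum of $1$ and of the length of the shortest saddle connection, and put $L(q)=\log(3/s(q))$. Let $\rho(q)$ be the largest $\rho\leq1$ such that the saddle connections $\delta$ of length less than $\rho$ are pairwise proportional and satisfy $v(\delta)\neq0$. We have $\rho\geq s$. The point of this definition is that $\rho$ does not become small when zeroes merely collide along a $v$-leaf.

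\begin{dfn}
A function $f\geq0$ on $\M_1$ is tempered if $f\leq C\,(1+\log(1/\rho)+\log L)$.
\end{dfn}

\begin{prop}\label{liouville}
A measurable tempered function that is smooth, or locally Lipschitz, and subharmonic on every $v$-leaf is constant on almost every $v$-leaf.
\end{prop}

\begin{proof}
We use a cutoff argument, as in \cite{Yau}. Let $\chi_j$ be equal to $1$ where $s\geq2^{-j}$, equal to $0$ where $s\leq2^{-2j}$, and affine in $\log s$ in between. It is Lipschitz with compact support. Let $\nabla$ be the gradient along the leaves. In a flow box, $\nu$ is the product of a transverse measure and of Lebesgue measure on the leaves. The function $f$ is locally bounded and subharmonic, so $\nabla f$ is locally square integrable, and a partition of unity gives $\int\nabla(\chi_j^2f)\cdot\nabla f\,d\nu\leq0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cacc}
\int\chi_j^2|\nabla f|^2\,d\nu\leq4\int f^2|\nabla\chi_j|^2\,d\nu .
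\end{equation}

We have $|\nabla\chi_j|\leq C/(js)$. Moreover $\nabla\chi_j$ vanishes unless $2^{-2j}\leq s\leq2^{-j}$ and some shortest saddle connection $\delta$ has $v(\delta)\neq0$. At such a point, either $\rho=1$ or there is a saddle connection of length $\rho$ that is not proportional to $\delta$. By Proposition \ref{dozier}, the set of such points with $2^{-a-1}<s\leq2^{-a}$ and $2^{-b-1}<\rho\leq2^{-b}$ has measure $O(4^{-a-b})$. The right side of \eqref{cacc} is therefore at most
$$\frac{C}{j^2}\sum_{a=j}^{2j}\ \sum_{b\geq0}(1+b+\log j)^2\,4^{-b}=O\Big(\frac{(\log j)^2}{j}\Big).$$
Letting $j\to\infty$, we get $\nabla f=0$ almost everywhere. So $f$ is constant on almost every plaque of each flow box. The leaves that meet a null set of plaques form a null set, and the result follows.
\end{proof}

\subsection{Hodge bundles along the leaves}

We recall the curvature computation behind the theorem of the fixed part. On a $v$-leaf, let $H$ be the complexification of $U_{\sigma_1}\otimes\dots\otimes U_{\sigma_l}$, with its flat connection. The cup product identifies $F_{\sigma_1}^*\otimes\dots\otimes F_{\sigma_l}^*$ with the last Hodge summand $H^{0,l}$. A holomorphic section $\Theta$ becomes a section of $H^{0,l}$ whose flat derivatives satisfy $\partial_z\Theta\in H^{0,l}$ and $\partial_{\bar z}\Theta\in H^{1,l-1}$. The flat Hermitian form has opposite signs on these two orthogonal summands. Differentiating it, we find $|\partial_z\|\Theta\|^2|\leq\|\partial_z\Theta\|\,\|\Theta\|$ and
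\begin{equation}\label{bochner}
\partial_z\partial_{\bar z}\|\Theta\|^2=\|\partial_z\Theta\|^2+\|\partial_{\bar z}\Theta\|^2 .
\end{equation}
Hence $\|\Theta\|^2$ and $\log\|\Theta\|$ are subharmonic, and $\Theta$ is flat if $\|\Theta\|^2$ is harmonic. This applies to the $(0,1)$-part of a flat real vector $\eta\in U_\sigma$, whose squared norm is $\frac12\|\eta\|^2$.

\begin{prop}\label{bounded}
Suppose that, for $q$ in a set of positive measure, some nonzero vector of $U_\tau$ has bounded Hodge norm on the universal cover of the $v$-leaf of $q$. Then $U_\tau$ is constant along $v$.
\end{prop}

\begin{proof}
Let $\|\eta\|_\infty$ be the supremum of the Hodge norm of $\eta$ on the universal cover of the leaf. The vectors with $\|\eta\|_\infty<\infty$ form a measurable subbundle of $U_\tau$. It is $\SL$-invariant, since an element of $\SL$ permutes the leaves and changes Hodge norms by a bounded factor. By ergodicity and Proposition \ref{hull}, it equals $U_\tau$ on almost every leaf.

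On such a leaf $\|\cdot\|_\infty$ is a flat norm. Let $f(q)$ be the mean of $\|\eta\|_q^2$ over the unit ball of this norm, and put $f=0$ on the other leaves. Then $0\leq f\leq1$ and $f$ is subharmonic on the leaves. By Proposition \ref{liouville} it is constant on almost every leaf. By \eqref{bochner}, the $(0,1)$-part of every flat vector is then flat, so $F_\tau$ is flat on almost every leaf. By continuity it is flat on every leaf.
\end{proof}

\begin{cor}\label{vanishing}
Suppose that $U_\tau$ is not constant along $v$. Let $\Theta$ be a continuous section over $\M_1$ of a bundle $F_\tau^*\otimes F_{\sigma_2}^*\otimes\dots\otimes F_{\sigma_l}^*$, holomorphic along the $v$-leaves. If $\log^+\|\Theta\|$ is tempered, then $\Theta=0$.
\end{cor}

\begin{proof}
Apply Proposition \ref{liouville} to $\log^+(j\|\Theta\|)$ for all integers $j\geq1$. On almost every leaf $\|\Theta\|$ is constant, so $\Theta$ is flat by \eqref{bochner}. Suppose that $\Theta\neq0$ on such a leaf. On its universal cover, contract the last $l-1$ factors of $\Theta$ with suitable flat linear forms. We obtain a nonzero flat section of $U_\tau\otimes\C$ that is everywhere of type $(0,1)$. Its Hodge norm is given by the cup product, so it is constant, and so is the norm of its real part. By Proposition \ref{bounded} this occurs only on a null set. Thus $\Theta$ vanishes almost everywhere, hence everywhere.
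\end{proof}

\section{Orbifolds with no active class}\label{inactivecase}

\begin{prop}\label{inactive}
Suppose that no surface of $\M$ carries an active class. Then every $U_\sigma$ is constant along every nonzero rational vector $v\in R$.
\end{prop}

\begin{proof}
Let $q$ be generic. It has a cylinder by \cite{Masur}. Let $\ell$ be the linear form on $V$ given by the core curve, and rotate and scale $q$ so that $\ell(\omega)=1$. We transport $\ell$ along a segment $q_t=q+tzv$, $0\leq t\leq1$, of the $v$-leaf. The equality $\ell(\omega)=1$ persists.

Let $\cl_t$ be the set of cylinders of $q_t$ whose core curve restricts on $V$ to a multiple of $\ell$. It is empty or is a horizontal class. For a cylinder of $\cl_t$ we have $\gamma_i=c_i\ell$ on $V$, with $c_i\in k$. Put
$$n_\sigma(t)=\sum_{\mathcal C_i\in\cl_t}\mu_i\,\sigma(c_i)^2 .$$
We claim that these functions are constant.

\emph{Step 1. The $n_\sigma$ are constant on the closure of any interval $J$ on which the circumferences in $\cl_t$ are bounded.} Let $t_0\in\overline J$. A triangulation of $q_{t_0}$ by saddle connections persists for $t$ near $t_0$. A closed geodesic of bounded length crosses a bounded number of edges. So only finitely many cyclic sequences of edges occur for the cylinders of $\cl_t$, with $t\in\overline J$ near $t_0$.

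Develop the strip of triangles given by one of these sequences. Each edge crossed has a left and a right endpoint. The height of the cylinder with this sequence is the positive part of
$$\min\im(\text{left endpoints})-\max\im(\text{right endpoints}),$$
where height $0$ means that there is no such cylinder. This is a continuous piecewise affine function of $t$. Since $v$ is rational, its slopes lie in $\Q\cdot\im z$. The circumference does not depend on $t$. Hence $n_\sigma$ is continuous and piecewise affine.

Suppose $\im z\neq0$, as otherwise the heights are constant. On a subinterval where the set of cylinders is fixed and the heights are affine, write $h_i'=u_i\im z$ with $u_i\in\Q$. By Proposition \ref{twist}, $\sum h_i(t)\gamma_i^*\in T$ for all $t$, so $\sum u_i\gamma_i^*\in T$. As $\cl_t$ is not active,
$$n_\sigma'(t)=\im z\cdot\frac{\sigma(c_1)^2}{c_1}\sum_iu_i\frac{\sigma(r_i)^2}{r_i}=0 .$$

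\emph{Step 2. The circumferences are bounded on the set $S$ of times $t$ such that $n_\sigma(t)=n_\sigma(0)$ for all $\sigma$.} For $t\in S$ the class $\cl_t$ is nonempty, and $\mathfrak a(\gamma_1)=c_1^{-1}\mathfrak a(\ell)$. Comparing covolumes and using Proposition \ref{finite}, we see that $|N_{k/\Q}(c_1)|$ takes finitely many values. By the same proposition, $n_\sigma=\sigma(c_1)^2Q_\sigma(\mu)$ is within a bounded factor of $\sigma(c_1)^2\sum_i\mu_i$. Taking the product over $\sigma$ shows that $\sum_i\mu_i$ is bounded below on $S$. The case $\sigma=1$ then shows that $c_1$ is bounded above, and so are all the $c_i$.

\emph{Step 3.} If $t\in S$, a cylinder of $\cl_t$ persists at nearby times. By Proposition \ref{finite} the circumferences are bounded near $t$, so $S$ is open by Step 1. By Steps 2 and 1, the component of $S$ containing $0$ is closed. Thus $S=[0,1]$, which proves the claim.

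Now consider $\eta_\sigma=\sigma(c_1)\,\eta_\sigma(\cl_t)\in V_\sigma$. By \eqref{twistformulas} it is dual to $n_\sigma$ times the conjugate of $\ell$, and $\|\eta_\sigma\|^2\leq n_\sigma$. So it is a flat vector along the segment, with Hodge norm at most $\sqrt{n_\sigma(0)}$. The argument can be repeated from the endpoint $q_1$ with the same $\ell$, and every path in the leaf is homotopic to a broken line. Hence $\eta_\sigma$ is bounded on the universal cover of the leaf, and so is its projection to $U_\sigma$. If $U_\sigma\neq0$, this projection is nonzero by \eqref{nonzero}, and Proposition \ref{bounded} applies.
\end{proof}

\section{Orbifolds with an active class}\label{activecase}

In this section we assume that some surface carries an active class $\cl$, and we fix $u$, $w$ and $\sigma\neq1$ as in Definition \ref{active}. We apply the results of Section \ref{toolkit} with $v=w$. The vector $u/r=(u_i/r_i)_i$ belongs to $\Tw(\cl)$ and satisfies
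\begin{equation}\label{kappa}
\xi_1(u/r)=w,\qquad Q_\sigma(u/r)\neq0 .
\end{equation}

\subsection{Every factor varies along the leaves}

\begin{prop}\label{mautner}
A continuous function $f$ on $\M_1$ that is constant on the $w$-leaves is constant.
\end{prop}

\begin{proof}
This is a form of the Mautner phenomenon. By ergodicity and Proposition \ref{forni}, almost every $q\in\M_1$ has the following property. For every $y\in\M_1$ there are times $t_j\to+\infty$ such that $g_{t_j}q\to y$ and such that, for all $\zeta_0\in p^{-1}(P_q^\perp)$, the parallel transport of $e^{-t_j}\zeta_0$ to $g_{t_j}q$ tends to $0$. This property is preserved by lower triangular unipotent matrices, which are contracted under conjugation by $g_t$. Since the active class persists on an open set, we may choose $q$ with this property on which $\cl$ is horizontal.

By \eqref{kappa}, $Q_\sigma$ does not vanish on the smallest rational subspace containing $u/r$. Choose a rational vector $m$ in this subspace with $Q_\sigma(m)\neq0$. Then $Q_1(m)\neq0$, as $Q_\sigma(m)$ is its conjugate. Put $\zeta=\xi_1(m)$. By \eqref{twistformulas} we have $\langle\im\omega,p\zeta\rangle=0$ and $\langle\re\omega,p\zeta\rangle=a$, where $a=c_1Q_1(m)\neq0$. So
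$$\zeta=a\im\omega+\zeta_0,\qquad\zeta_0\in p^{-1}(P_q^\perp).$$
By Proposition \ref{twist}, the surfaces $q+x\zeta$, $x\in\R$, lie in the closure of the $w$-leaf of $q$. The function $f\circ g_t$ is continuous and constant on the $w$-leaves. Therefore $f$ takes the same value at $g_tq$ and at
$$g_t(q+xe^{-2t}\zeta)=g_tq+x\,(a\im\omega_t+e^{-t}\zeta_0),$$
where $\omega_t$ is the form of $g_tq$. Taking $t=t_j$ and passing to the limit, we get $f(y)=f(y+xa\im\omega_y)$ for small real $x$. Thus $f$ is invariant under the horocycle flow, and it is constant by ergodicity.
\end{proof}

\begin{cor}\label{varies}
If $U_\tau\neq0$, then $U_\tau$ is not constant along $w$.
\end{cor}

\begin{proof}
Suppose that it is. Then the continuous function
$$\Lambda(q)=\max_{0\neq\eta\in U_\tau}\frac{\|\eta\|_{g_1q}}{\|\eta\|_q}$$
is constant on the $w$-leaves. So it is a constant $\Lambda$, and $\Lambda<e$ by Proposition \ref{forni}. Take a generic $q$ with a horizontal class $\cl$, and let $\eta\neq0$ be the projection of $\eta_\tau(\cl)$ to $U_\tau$. On $g_{-j}q$ the moduli of $\cl$ are multiplied by $e^{2j}$, so $\|\eta\|_{g_{-j}q}\leq Ce^{-j}$ by \eqref{twistformulas}. Hence $\|\eta\|_q\leq C\Lambda^je^{-j}$ for all $j\geq1$, which is absurd.
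\end{proof}

\subsection{The derivative of the period matrix in conjugate directions}

Let $\alpha,\beta$ be holomorphic forms on $X$ and let $\xi\in H^1(X,\Sigma;\C)$. The meromorphic form $\alpha\beta/\omega$ has a class in $H^1(X\setminus\Sigma;\C)$, which is dual to $H^1(X,\Sigma;\C)$. We denote its pairing with $\xi$ by
$$D(\xi;\alpha,\beta)=\int_X\frac{\alpha\beta}{\omega}\wedge\theta,$$
where $\theta$ is a closed form representing $\xi$. Any representative that is bounded in the flat metric may be used. Indeed, two of them differ by $d\varphi$, with $\varphi$ Lipschitz and zero on $\Sigma$, and the integral of $\varphi\,\alpha\beta/\omega$ over a small circle around a zero tends to $0$. In particular,
\begin{equation}\label{Dformulas}
|D(\xi;\alpha,\beta)|\leq C\,\|\theta\|_{L^\infty}\|\alpha\|\,\|\beta\|,\qquad D(\gamma_i^*;\alpha,\beta)=\int_{\gamma_i}\frac{\alpha\beta}{\omega}.
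\end{equation}
The tensor $D$ is holomorphic on the stratum and homogeneous of degree $-1$ in $\omega$. It is the derivative of the period matrix: by the Ahlfors--Rauch formula, a family of holomorphic forms $\alpha_t$ on $q+t\xi$ satisfies $\frac{d}{dt}\big|_{t=0}\langle\alpha_t,\beta\rangle=\pm D(\xi;\alpha_0,\beta)$. See \cite[Section 3]{Yang} for a derivation in this setting. Since the $V_\sigma$ are flat, orthogonal and compatible with the Hodge decomposition along $\M$, it follows that
\begin{equation}\label{diagonal}
D(\xi;\alpha,\beta)=0\qquad\text{if }\xi\in T\otimes\C,\ \alpha\in F_\sigma,\ \beta\in F_\tau,\ \tau\neq\sigma .
\end{equation}
We now take $\xi$ in $T_\sigma\otimes\C$ instead. What matters in the next estimate is that it involves $s$ only through its logarithm.

\begin{prop}\label{estimate}
Let $\tau\neq\sigma$, let $q\in\M_1$, and let $\alpha\in F_\sigma$ and $\beta\in F_\tau$ have norm one. Let $\xi$ be either a fixed vector of $R_\sigma$, or the relative class of $\phi$ or of $\bar\phi$, where $\phi\in F_\sigma$ has norm one. Then
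$$|D(\xi;\alpha,\beta)|\leq C\rho^{-5}L,$$
with $C$ independent of $q$.
\end{prop}

\begin{proof}
In all cases $\xi\in T_\sigma\otimes\C$, by Proposition \ref{filip}. Call a saddle connection \emph{short} if its length is less than $\rho$. If $\delta$ and $\delta'$ are short, the cycle $\delta/w(\delta)-\delta'/w(\delta')$ vanishes on $T$. It has rational coefficients, so it also vanishes on $T_\sigma$. Thus
\begin{equation}\label{short}
\text{on short saddle connections, both $\omega$ and $\xi$ are constant multiples of $w$.}
\end{equation}
Since $w$ vanishes on closed curves, a closed chain of short saddle connections has zero period. In particular, every cylinder has circumference at least $\rho$.

Take a Delaunay triangulation of $q$, see \cite{MS}. Each triangle is inscribed in a Euclidean disc $\Delta$ whose interior is mapped to $X\setminus\Sigma$ by a local translation. Let $r_\Delta$ be its radius. We claim that $r_\Delta\leq3/\rho$. Suppose $r_\Delta>3$. The concentric unit disc has area greater than $1$, so two of its points have the same image, and the segment between them maps to a closed geodesic. Moving this segment perpendicularly inside $\Delta$, we find a cylinder of height at least $2(r_\Delta-1)\geq r_\Delta$. Its area is at most $1$, so $r_\Delta\leq1/\rho$. This proves the claim.

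Next we show that every edge $\delta$ of the triangulation satisfies
\begin{equation}\label{edges}
|\xi(\delta)|\leq C\rho^{-2}L .
\end{equation}
This is clear for $\xi\in R_\sigma$. In the other cases it suffices to bound the integral of $\phi$ along the radius from the center of $\Delta$ to a vertex. At distance $x$ from the vertex, the flat disc of radius $\min(x,\rho/2)$ is embedded in $X$, since no closed regular geodesic is shorter than $\rho$. The mean value inequality gives $|\phi/\omega|\leq C/\min(x,\rho)$ at this point. So the part $x\geq s/4$ of the radius contributes at most $C(L+r_\Delta/\rho)$. The $s/2$-neighborhood of the vertex is an embedded cone. Identify it conformally with the unit disc. The part $x\leq s/4$ becomes a radial segment in a smaller disc that depends only on $\kappa$, so it contributes at most $C$. This proves \eqref{edges}.

If some edge $\delta$ is short, put $\xi'=\xi-\frac{\xi(\delta)}{w(\delta)}w$. Otherwise put $\xi'=\xi$. By \eqref{short}, $\xi'$ vanishes on all short edges. It still satisfies \eqref{edges}, because $w$ takes finitely many values on saddle connections. By \eqref{diagonal},
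$$D(\xi;\alpha,\beta)=D(\xi';\alpha,\beta).$$

Represent $\xi'$ by the closed form $\theta$ that has constant coefficients on each triangle. Consider a triangle with sides $\delta_1,\delta_2,\delta_3$ of lengths $l_1\leq l_2\leq l_3$. Short edges are parallel, so at most one side is short and $l_2\geq\rho$. The area of the triangle is $l_1l_2l_3/(4r_\Delta)$. On this triangle we therefore have
$$|\theta|\leq Cr_\Delta\Big(\frac{|\xi'(\delta_1)|}{l_1l_3}+\frac{|\xi'(\delta_2)|}{l_2l_3}\Big).$$
Either $l_1\geq\rho$ or $\xi'(\delta_1)=0$. In both cases $|\theta|\leq C\rho^{-5}L$, and \eqref{Dformulas} concludes the proof.
\end{proof}

The cup product identifies $G_\sigma=(V_\sigma\otimes\C)/F_\sigma$ with $F_\sigma^*$. We denote by $[\xi]\in G_\sigma$ the image of $\xi\in T_\sigma\otimes\C$.

\begin{prop}\label{nilpotent}
Let $\tau\neq\sigma$ be such that $U_\tau\neq0$. For every $q\in\M$ and every $\beta\in F_\tau$, there is a nilpotent endomorphism $E_\beta$ of $G_\sigma$ such that
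$$D(\xi;\alpha,\beta)=\langle\alpha,E_\beta[\xi]\rangle\qquad\text{for all }\xi\in T_\sigma\otimes\C,\ \alpha\in F_\sigma .$$
\end{prop}

\begin{proof}
By homogeneity we may work on $\M_1$. By Corollary \ref{varies}, $U_\tau$ is not constant along $w$. We apply Corollary \ref{vanishing} three times. Each time the section is holomorphic along the $w$-leaves because $D$ is, and the growth condition follows from Proposition \ref{estimate}.

First, for a fixed $\xi\in R_\sigma$, the section $D(\xi;\cdot,\cdot)$ of $F_\sigma^*\otimes F_\tau^*$ vanishes. Second, the section $(\phi,\alpha,\beta)\mapsto D(\phi;\alpha,\beta)$ of $F_\sigma^*\otimes F_\sigma^*\otimes F_\tau^*$ vanishes. The kernel of $\xi\mapsto[\xi]$ is spanned by $R_\sigma$ and by the relative classes of forms in $F_\sigma$. So the formula in the statement defines an endomorphism $E_\beta$. It is linear in $\beta$ and holomorphic along the leaves. Every element of $G_\sigma$ is of the form $[\bar\phi]$, so Proposition \ref{estimate} gives
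\begin{equation}\label{Ebound}
\|E_\beta\|\leq C\rho^{-5}L\,\|\beta\| .
\end{equation}
Third, for each $l\geq1$ the section $(\beta_1,\dots,\beta_l)\mapsto\operatorname{tr}(E_{\beta_1}\cdots E_{\beta_l})$ of $(F_\tau^*)^{\otimes l}$ vanishes. All positive powers of $E_\beta$ thus have trace zero, and $E_\beta$ is nilpotent.
\end{proof}

\subsection{Stretching the active class}

\begin{prop}\label{quadratic}
If a surface of $\M$ carries an active class, then $\rk(\M)=1$ and $d=2$.
\end{prop}

\begin{proof}
Suppose not. Then there is $\tau\neq\sigma$ with $U_\tau\neq0$: take $\tau=1$ if $\rk(\M)\geq2$, and any $\tau\notin\{1,\sigma\}$ otherwise. Choose a generic $q$ on which the active class $\cl$ is horizontal, and scale it so that $c_1=1$. Then $c_i=r_i$. For $K\geq1$, let $q_K$ be obtained by multiplying the heights of the cylinders of $\cl$ by $K$. It belongs to $\M$ by Proposition \ref{twist}. We will construct an approximate eigenvector of $E_\beta$ on $q_K$. Constants are independent of $K$.

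\emph{Choice of $\xi$.} Consider the linear form on $\Tw(\cl)$ given by
$$I(m)=\sum_im_i\,\frac{\sigma(r_i)^2\,\tau(r_i)}{r_i}.$$
The space $\Tw(\cl)$ is rational and contains $u/r$. As $u$ is rational, it contains the conjugate vector $u/\tau(r)=(u_i/\tau(r_i))_i$. By \eqref{kappa},
$$I(u/\tau(r))=Q_\sigma(u/r)\neq0 .$$
So neither $I$ nor $Q_\sigma$ vanishes identically on $\Tw(\cl)$. Fix $m\in\Tw(\cl)$ with $I(m)\neq0$ and $Q_\sigma(m)\neq0$, and put $\xi=\xi_\sigma(m)\in T_\sigma$. The class $p\xi$ is real and nonzero by \eqref{twistformulas}, and the stretch is $K$-quasiconformal. Hence, on $q_K$,
\begin{equation}\label{lowerxi}
\|[\xi]\|\geq cK^{-1/2}.
\end{equation}

\emph{Choice of $\beta$.} Let $\eta=\eta_\tau(\cl)$, computed on $q$. On $V_\tau$, evaluation on $\gamma_1$ is a fixed nonzero multiple of the cup product with $\eta$. So the norm of the linear form $\beta\mapsto\beta(\gamma_1)$ on $F_\tau$ is a fixed multiple of the Hodge norm of the projection of $\eta$ to $U_\tau$. If $\tau\neq1$, this projection is $\eta$ itself. If $\tau=1$, let $\mathcal A$ be the area of $q$ and let $a$ be that of $\cl$. The absolute class of the form of $q_K$ is $\omega+i(K-1)\eta$, and the projection of $\eta$ to $U_1$ on $q_K$ is
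$$\frac{\mathcal A\,\eta-a\im\omega}{\mathcal A+(K-1)a}.$$
The numerator does not depend on $K$, and it is nonzero by \eqref{nonzero}. In both cases we can choose $\beta\in F_\tau$ of norm one on $q_K$ such that
\begin{equation}\label{lowerbeta}
|\beta(\gamma_1)|\geq cK^{-3/2}.
\end{equation}

\emph{The approximate eigenvalue.} Let $\alpha\in F_\sigma$ have norm one on $q_K$. On $\mathcal C_i$, take a flat coordinate $z$ that is real on the middle curve, and expand
$$\alpha=\sum_{j\in\Z}a_je^{2\pi\sqrt{-1}\,jz/c_i}\,dz,\qquad\beta=\sum_{j\in\Z}b_je^{2\pi\sqrt{-1}\,jz/c_i}\,dz .$$
The cylinder has modulus $K\mu_i$. Parseval's formula gives $|a_0|\leq C$ and $\sum_{j\neq0}|a_j|^2\leq Ce^{-cK}$, and likewise for $\beta$. By \eqref{Dformulas},
$$D(\gamma_i^*;\alpha,\beta)=c_i\sum_ja_jb_{-j}=\frac{\alpha(\gamma_i)\beta(\gamma_i)}{c_i}+O(e^{-cK}).$$
We have $\alpha(\gamma_i)=\sigma(r_i)\alpha(\gamma_1)$ and $\beta(\gamma_i)=\tau(r_i)\beta(\gamma_1)$. Summing over $i$ and using \eqref{twistformulas}, we obtain
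$$D(\xi;\alpha,\beta)=I(m)\,\alpha(\gamma_1)\beta(\gamma_1)+O(e^{-cK})=\lambda\,\langle\alpha,[\xi]\rangle+O(e^{-cK}),$$
where $\lambda=\beta(\gamma_1)I(m)/Q_\sigma(m)$. This holds uniformly in $\alpha$, so
\begin{equation}\label{approx}
\|(E_\beta-\lambda)[\xi]\|\leq Ce^{-cK}.
\end{equation}

\emph{Conclusion.} The area of $q_K$ lies between $\mathcal A$ and $K\mathcal A$, and the lengths of its saddle connections are bounded below, because the stretch does not shorten any path. After rescaling to area one we have $\rho\geq s\geq cK^{-1/2}$. Hence $\|E_\beta\|\leq CK^3$ by \eqref{Ebound}. Also $|\lambda|\leq C$. Let $l=\dim G_\sigma$. By Proposition \ref{nilpotent} we have $E_\beta^l=0$, so
$$\lambda^l[\xi]=-\sum_{j=0}^{l-1}\lambda^jE_\beta^{\,l-1-j}(E_\beta-\lambda)[\xi].$$
By \eqref{lowerxi} and \eqref{lowerbeta}, the left side has norm at least $cK^{-(3l+1)/2}$. By \eqref{approx}, the right side has norm at most $CK^{3l}e^{-cK}$. This is a contradiction for large $K$.
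\end{proof}

\noindent\textbf{Remark.} For an eigenform locus, $U_\sigma$ is the only nonzero space among the $U_\tau$, so the argument has no form $\beta$ to work with. The rationality of $w$ is essential in two places: in \eqref{short}, and in the identity $I(u/\tau(r))=Q_\sigma(u/r)$.

\section{Isoperiodic leaves of nonarithmetic orbifolds}\label{conclusion}

\begin{thm}[Theorem \ref{TB}]
Let $\M$ be nonarithmetic, with $\rk(\M)\geq2$ or $d(\M)\geq3$, and let $v\in R(\M)$ be rational and nonzero. Then $A_q$ is constant along the $v$-leaves.
\end{thm}

\begin{proof}
By Proposition \ref{quadratic} there is no active class. By Proposition \ref{inactive}, every $U_\sigma$ is constant along $v$. The Hodge structure of $P_q$ is also constant, since it is determined by the absolute class of $\omega$. Hence the Hodge structure of $\bigoplus_\sigma V_\sigma$ is locally constant on the $v$-leaves.
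\end{proof}

\begin{thm}[Theorem \ref{TA}]
Let $\M$ be nonarithmetic, with $R(\M)$ defined over $\Q$. If $\rk(\M)\geq2$ or $d(\M)\geq3$, then every isoperiodic leaf of $\M$ is a closed algebraic subvariety of finite volume.
\end{thm}

\begin{proof}
The form $\omega$ descends to $A_q$. This defines an algebraic map $q\mapsto(A_q,\omega)$ from $\M$ to the moduli space of polarized abelian varieties equipped with a holomorphic $1$-form. Since $R$ is spanned by rational vectors, Theorem \ref{TB} shows that this map is constant on the isoperiodic leaves. Conversely, on a fiber the absolute periods take countably many values, so they are locally constant. The leaves are therefore the connected components of the fibers, and they are closed algebraic subvarieties.

Let $\mathcal L$ be a leaf. Over a finite cover of $\mathcal L$, the family $A_q$ is a product, with fiber $A$. The differences of zeroes define Abel--Jacobi maps from this cover to $A$. Like every morphism from a smooth variety to an abelian variety, they extend to a smooth compactification. The differentials of the flat coordinates of $\mathcal L$ are linear combinations of the pullbacks of $\omega$ by these maps. So the flat volume form extends smoothly to a compact manifold, and $\mathcal L$ has finite volume.
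\end{proof}

\begin{thm}[Theorem \ref{TC}]
Let $\M$ be nonarithmetic and algebraically primitive. If $R(\M)$ contains a nonzero rational vector $v$, then $\M$ is an eigenform locus in $\mathcal H(1,1)$.
\end{thm}

\begin{proof}
Here $A_q$ is the Jacobian of $X$. Suppose that it is constant along a $v$-leaf. By the Torelli theorem, so is $X$. The form $\omega$ is determined by its absolute periods, so the leaf would be a point, which is absurd. Theorem \ref{TB} thus gives $g=d(\M)\rk(\M)=2$. So $\M$ is a nonarithmetic orbifold of dimension three in $\mathcal H(1,1)$, and it is an eigenform locus by \cite{McM}.
\end{proof}

Denote by $\mathcal F_q$ the isoperiodic leaf of $q$ in its stratum. The following corollary applies to every Veech surface with at least two zeroes whose trace field has degree at least three. For Veech surfaces in $\mathcal H^{odd}(2,2)$ and $\mathcal H(3,1)$ it is contained in \cite{Y}.

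\begin{cor}
Let $q$ be a translation surface with at least two zeroes whose orbit closure $\mathcal N$ satisfies $d(\mathcal N)\rk(\mathcal N)\geq3$. Then either $\mathcal F_q$ is closed, or the closure of $\GL\cdot\mathcal F_q$ is an arithmetic affine invariant orbifold of rank at least $d(\mathcal N)\rk(\mathcal N)$. If moreover $\mathcal N$ is algebraically primitive, then $\GL\cdot\mathcal F_q$ is dense in its connected component of the stratum.
\end{cor}

\begin{proof}
The closure $\M$ of $\GL\cdot\mathcal F_q$ is a finite union of affine invariant orbifolds \cite{EMM}. As $\GL\times\mathcal F_q$ is a connected analytic manifold, its image lies in one of them. So $\M$ is an affine invariant orbifold, and it is rel-invariant. Its rational subspace $\bigoplus V_\sigma$ contains the corresponding subspace for $\mathcal N$. Hence $d(\M)\rk(\M)\geq d(\mathcal N)\rk(\mathcal N)\geq3$, and the first assertion follows from Theorem \ref{TA}.

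If $\mathcal N$ is algebraically primitive, so is $\M$, and $g\geq3$. By Theorem \ref{TC}, $\M$ is arithmetic, so it has rank $g$. By \cite[Theorem 1.1]{MW}, an orbifold of rank $g$ is a component of the stratum or a hyperelliptic locus. The rel space of a hyperelliptic locus is the anti-invariant part of $\R^n/\R$. It is the whole space only if $n=2$ and the involution exchanges the two zeroes. In that case the locus is the component $\mathcal H^{hyp}(g-1,g-1)$.
\end{proof}

\end{document}
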